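\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{slem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ext}{\textstyle\bigwedge}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\,}

\begin{document}

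\title[The second homotopy group in almost nonnegative curvature]
{The second homotopy group of almost nonnegatively curved Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovitch, Petrunin and Tuschmann conjectured that the fundamental group of
an almost nonnegatively curved manifold acts on the second homotopy group
through a finite group. We settle the corresponding question for Alexandrov
spaces: the answer is affirmative in dimensions at most three and negative in
every dimension at least four. Moreover, every virtually unipotent rational
representation of a finitely generated virtually nilpotent group occurs as
$\pi_2\otimes\Q$. In the family of orbifolds containing our examples, we prove
the conjectured property for all members that are topological manifolds.
The conjecture for general Riemannian manifolds remains open.
\end{abstract}

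\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

For $n\ge1$ and $\e>0$, we write $\mathcal A(n,\e)$ for the class of compact
$n$-dimensional Alexandrov spaces $X$ satisfying
\[
   {\rm curv}\,X\ge-\e,\qquad {\rm diam}\,X\le1 .
\]
A topological space is called \emph{almost nonnegatively curved} if, for some
$n$ and every $\e>0$, it is homeomorphic to an element of $\mathcal A(n,\e)$.
An almost nonnegatively curved \emph{manifold} is a closed smooth manifold for
which all these metrics can be taken Riemannian.

Fukaya and Yamaguchi \cite{FY} proved that the fundamental group of an almost
nonnegatively curved manifold $M$ is virtually nilpotent. Kapovitch, Petrunin
and Tuschmann \cite{KPT} bounded the index of the nilpotent subgroup in terms
of the dimension. They also showed that a finite cover of $M$ is a nilpotent
space. In particular, a subgroup of finite index in $\pi_1(M)$ acts on each
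$\pi_k(M)\otimes\Q$, $k\ge2$, by unipotent maps. For $k=3$ this action can
have infinite image, as it has for a nontrivial principal $SU(2)$-bundle over
$S^3\times S^1$. For $k=2$ more is expected. We call an action
\emph{almost trivial} if its kernel has finite index.

\begin{conj}[{\cite[Section 6]{KPT}}]\label{conj:KPT}
For every almost nonnegatively curved manifold $M$, the action of $\pi_1(M)$
on $\pi_2(M)$ is almost trivial.
\end{conj}

Recently Wiemeler \cite{Wie} confirmed this for manifolds with a continuous
torus action whose orbit space has a zero-dimensional stratum.

The main tools of \cite{FY} and \cite{KPT} are the splitting theorem, short
bases and gradient flows. All three are available on Alexandrov spaces, and
the theorems on $\pi_1$ have been extended to that setting by Yamaguchi
\cite{Ya} and by Xu and Yao \cite{XY}. It is therefore natural to ask whether
the property in Conjecture \ref{conj:KPT} follows from the curvature bound
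alone, without any smoothness. In this paper we answer this question in all
dimensions.

\head{The action on $\pi_2$.}
We call a compact Alexandrov space \emph{closed} if its boundary is empty.

\begin{thm}\label{thm:dim}
\begin{enumerate}
\item There exists $\e_0>0$ such that for $n\le3$ and every
$X\in\mathcal A(n,\e_0)$, the action of $\pi_1(X)$ on $\pi_2(X)$ is almost
trivial.
\item For every $n\ge4$, there exists a closed almost nonnegatively curved
Alexandrov space $X$ of dimension $n$ such that $\pi_1(X)\cong\Z$ acts
faithfully on $\pi_2(X)\otimes\Q$.
\end{enumerate}
\end{thm}

The space in (2) is the mapping torus of a unipotent automorphism of
$T^{n-1}/\{\pm1\}$. For odd $n$ it is an orientable rational homology manifold.

\head{Realization of representations.}
The next result shows that, for Alexandrov spaces, the $\pi_1$-module
$\pi_2\otimes\Q$ can be any module allowed by the nilpotency theorem of
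\cite{KPT}.

\begin{thm}\label{thm:real}
Let $\Gamma$ be a finitely generated virtually nilpotent group, and let $V$ be
a finite-dimensional rational representation of $\Gamma$ on which a subgroup
of finite index acts by unipotent maps. Then there exist a closed almost
nonnegatively curved Alexandrov space $X$ and an isomorphism
$\pi_1(X)\cong\Gamma$ under which
\[
     \pi_2(X)\otimes\Q\cong V\qquad\text{as $\Gamma$-modules}.
\]
\end{thm}

The case $V=0$, with $X$ a manifold, is known; see Wilking \cite{Wi}.

\head{The manifold case.}
All of our examples have the form
\begin{equation}\label{eq:model-intro}
     X=\Lambda\backslash(N\times Z).
\end{equation}
Here $N$ is a simply connected nilpotent Lie group, $Z$ is a closed simply
connected manifold of nonnegative curvature, and $\Lambda$ is a virtually
nilpotent group acting isometrically on each factor, not necessarily freely.
We call such a space a \emph{model space} (Definition \ref{defn:model}).
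A model space can be a manifold even when the action is not free, as
$T^2/\{\pm1\}\cong S^2$ shows. One might hope to disprove Conjecture
\ref{conj:KPT} by finding such an example and smoothing its metrics. This is
impossible.

\begin{thm}\label{thm:mfd}
If a model space $X$ is a topological manifold, possibly with boundary, then
the action of $\pi_1(X)$ on $\pi_2(X)$ is almost trivial.
\end{thm}

\begin{rem}\label{rem:scope}
(1)\, We neither prove nor disprove Conjecture \ref{conj:KPT} itself.
Theorem \ref{thm:dim}(2) shows that a proof of it must use some property of
manifolds that fails for orbifolds. Theorem \ref{thm:mfd} identifies such a
property for model spaces: up to factors that play no role, the isotropy groups
are generated by elements with fixed point sets of codimension at most two.
\par\noindent
(2)\, The rescaling of nilpotent groups used below is that of Gromov
\cite{Gr}. The use of an auxiliary factor $SU(k)$ to make a finite group act
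freely is also standard (see \cite{Wi}), and unipotent automorphisms of Kummer
surfaces are classical in complex geometry. Orbifold counterexamples to the
Alexandrov version of a different Riemannian statement, Wilking's
connectedness lemma, were recently given by Nienhaus and Wulle \cite{NW}.
\end{rem}

\begin{prob}
Let $X$ be an almost nonnegatively curved Alexandrov space that is a
topological manifold. Is the action of $\pi_1(X)$ on $\pi_2(X)$ almost trivial?
\end{prob}

The paper is arranged as follows. Section \ref{sec:prelim} lists the known
results that we use. In Section \ref{sec:model}, we introduce model spaces and
compute their first two homotopy groups. Theorems \ref{thm:dim}(2) and
\ref{thm:real} are proved in Section \ref{sec:real}, Theorem \ref{thm:dim}(1)
in Section \ref{sec:low}, and Theorem \ref{thm:mfd} in Section \ref{sec:mfd}.

\section{Preliminaries}\label{sec:prelim}

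\noindent{\bf Notations and conventions}
\smallskip

\begin{itemize}
\item Manifolds and Alexandrov spaces are connected, and $\tilde X$ denotes
the universal cover of $X$.
\item We identify $\pi_2(X)$ with $H_2(\tilde X;\Z)$ by the Hurewicz theorem.
The action of $\pi_1(X)$ then becomes the action by deck transformations.
\item $U^\Psi$ is the subspace of $\Psi$-invariant vectors of a representation
$U$, and $\ext^kU$ is the exterior power.
\end{itemize}

\head{Alexandrov spaces.}
Let a discrete group act properly and isometrically on a complete Riemannian
manifold of sectional curvature $\ge\kappa$. Then the quotient is an Alexandrov
space of curvature $\ge\kappa$ (\cite{BGP}). Its boundary is empty unless the
fixed point set of some element has a component of codimension one.

\begin{thm}[\cite{Ya}, \cite{XY}]\label{thm:margulis}
For each $n$ there exists $\e(n)>0$ such that $\pi_1(X)$ is virtually nilpotent
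for every $X\in\mathcal A(n,\e(n))$.
\end{thm}

The double of an Alexandrov space with boundary is an Alexandrov space without
boundary and has the same lower curvature bound (\cite{Pe}). In dimension three
we also need the following.

\begin{thm}[\cite{GW}, \cite{GG}, \cite{HS}]\label{thm:ramified}
Let $X$ be a closed three-dimensional Alexandrov space of curvature
$\ge\kappa$ that is not a topological manifold. Then $X=\hat X/\iota$, where
$\hat X$ is an Alexandrov space of curvature $\ge\kappa$ homeomorphic to a
closed $3$-manifold, and $\iota$ is an isometric involution whose fixed point
set is finite and nonempty.
\end{thm}

\head{Orbit spaces.}
\begin{thm}[\cite{Ar}]\label{thm:armstrong}
Let a discrete group $\Lambda$ act properly on a simply connected manifold
$Y$, and let $\Lambda_0$ be the normal subgroup generated by the elements that
have a fixed point. Then $\Lambda_0\backslash Y$ is the universal cover of
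$\Lambda\backslash Y$, with deck group $\Lambda/\Lambda_0$.
\end{thm}

A \emph{Poincar\'e group} is a copy of the binary icosahedral group acting on
a four-dimensional real vector space, freely on the unit sphere. This
representation is irreducible. An element of order five has trace
$2(\zeta+\zeta^{-1})$, where $\zeta$ is a primitive fifth root of unity, and
this number is irrational.

\begin{thm}[\cite{La}]\label{thm:lange}
Let $H\subset O(m)$ be a finite group such that $\R^m/H$ is a topological
manifold, possibly with boundary. Then $H=H_0\times P_1\times\dots\times P_k$
with $k\ge0$, where $H_0$ is generated by elements $h$ with $\rank(h-1)\le2$,
each $P_i$ is a Poincar\'e group, and the factors act on pairwise orthogonal
subspaces.
\end{thm}

\head{Nilpotent groups.}
We use the following case of the theorem on maximal compact subgroups; see
\cite[Chapter XV]{Ho} and \cite[Section 4]{Lu}.

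\begin{thm}\label{thm:maxcpt}
Let $G$ be a Lie group with finitely many components whose identity component
$N$ is simply connected and nilpotent. Then $G=N\rtimes F$ for a finite
subgroup $F$, and every finite subgroup of $G$ is conjugate into $F$ by an
element of $N$. For every discrete subgroup $\Lambda\subset G$, the space
$G/F\cong N$ is a classifying space for proper $\Lambda$-actions.
\end{thm}

Let $\Lambda$ be finitely generated and virtually nilpotent. Choose a
torsion-free nilpotent normal subgroup $\Delta$ of finite index, and let $N$ be
its real Malcev completion, with Lie algebra $\fn$. Conjugation by $\Lambda$
extends to $N$, and
\[
   G:=(N\rtimes\Lambda)/\{(\delta^{-1},\delta)\mid\delta\in\Delta\}
\]
is a Lie group with identity component $N$. It contains $\Lambda$ as a discrete
cocompact subgroup, with $\Lambda\cap N=\Delta$. By Theorem \ref{thm:maxcpt} we
can write $G=N\rtimes F$. Thus $\Lambda$ acts properly and cocompactly on
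$N=G/F$, and we have the following.
\begin{itemize}
\item An element of $\Lambda$ has a fixed point in $N$ if and only if it has
finite order.
\item The differential of $\lambda\in\Lambda$ at a fixed point is conjugate to
$\Ad\lambda\in GL(\fn)$.
\item $\Ad\lambda$ preserves the rational Lie algebra $\fn_\Q$ of $\Delta$, and
hence has rational trace.
\end{itemize}

\begin{thm}[\cite{No}, \cite{Pi}]\label{thm:nomizu}
There is an isomorphism $H_*(\Delta;\Q)\cong H_*(\fn_\Q)$, natural with respect
to automorphisms of $\Delta$.
\end{thm}

By the transfer, we obtain
\begin{equation}\label{eq:transfer}
    H_*(\Lambda;\Q)\cong H_*(\fn_\Q)^\Lambda .
\end{equation}

\section{Model spaces}\label{sec:model}

In this section, we reduce the construction of our examples to group theory.
Let $\Lambda$, $\Delta$, $N$, $F$ and $G$ be as above.

\begin{defn}\label{defn:model}
Let $Z$ be a closed simply connected Riemannian manifold of nonnegative
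sectional curvature, possibly a point, and let $\Lambda\to\Isom(Z)$ be a
homomorphism. The quotient $\Lambda\backslash(N\times Z)$ by the diagonal
action is called a \emph{model space}.
\end{defn}

\begin{lem}\label{lem:curv}
Every model space is almost nonnegatively curved.
\end{lem}

\begin{proof}
Fix an $F$-invariant inner product on $\fn$. Let
$\fn=\fn^1\supset\fn^2\supset\cdots$ be the lower central series, and let
$\fn_j$ be the orthogonal complement of $\fn^{j+1}$ in $\fn^j$. Each $\fn_j$ is
$F$-invariant. For $0<t\le1$, multiply the lengths of the vectors of $\fn_j$ by
$t^{2j-1}$, and let $g_t$ be the resulting left-invariant metric on $N$. It is
$G$-invariant, and $g_t\le t^2g_1$.

The bracket $[\fn_i,\fn_j]$ is contained in the sum of the $\fn_k$ with
$k\ge i+j$. For such $k$ we have
\[
    (2k-1)-(2i-1)-(2j-1)\ge1 .
\]
Hence the structure constants in a $g_t$-orthonormal basis adapted to the
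$\fn_j$ are $O(t)$. The curvature tensor of a left-invariant metric is
quadratic in these constants, so the sectional curvature of $g_t$ is $O(t^2)$.

Give $N\times Z$ the metric $g_t+t^2g_Z$. The quotient by $\Lambda$ is an
Alexandrov space of curvature $\ge-Ct^2$ and diameter $\le Ct$, where $C$ does
not depend on $t$.
\end{proof}

\begin{prop}\label{prop:ext}
Let
\[
   1\longrightarrow\Lambda_0\longrightarrow\Lambda
   \overset{q}{\longrightarrow}\Gamma\longrightarrow1
\]
be an exact sequence, where $\Lambda$ is finitely generated and virtually
nilpotent, and $\Lambda_0$ is generated by elements of finite order. Then there
is a model space $X$ such that
\[
   \pi_1(X)\cong\Gamma,\qquad \pi_2(X)\otimes\Q\cong H_2(\Lambda_0;\Q),
\]
where $\Gamma$ acts on $H_2(\Lambda_0;\Q)$ by conjugation. Moreover:
\begin{enumerate}
\item if $\Gamma$ is torsion-free, we can take $X=\Lambda\backslash N$;
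\item if no element $\lambda\in\Lambda_0$ of finite order has
$\rank(\Ad\lambda-1)=1$, then $X$ is closed.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Gamma$ has a torsion-free normal subgroup of finite index. Hence
there is a homomorphism $\rho:\Gamma\to SU(k)$ with torsion-free kernel. If
$\Gamma$ is torsion-free, we take $k=1$. Let $Z=SU(k)$ with a bi-invariant
metric, let $\lambda\in\Lambda$ act on $Z$ as the left translation by
$\rho(q(\lambda))$, and set $X:=\Lambda\backslash(N\times Z)$.

An element $\lambda$ has a fixed point in $N\times Z$ if and only if it has
finite order and $\rho(q(\lambda))=1$. Since $\ker\rho$ is torsion-free, these
are exactly the elements of finite order of $\Lambda_0$. This proves (2).
By Theorem \ref{thm:armstrong}, we also get $\pi_1(X)=\Gamma$ and
\[
    \tilde X=(\Lambda_0\backslash N)\times Z .
\]
Since $H_1(Z)=H_2(Z)=0$, the projection to the first factor induces a
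$\Gamma$-equivariant isomorphism $H_2(\tilde X)\cong H_2(\Lambda_0\backslash N)$.

Finally, $N$ is contractible and $\Lambda_0$ acts on it with finite
stabilizers. Therefore the map
$E\Lambda\times_{\Lambda_0}N\to\Lambda_0\backslash N$ induces a
$\Gamma$-equivariant isomorphism
$H_*(\Lambda_0;\Q)\cong H_*(\Lambda_0\backslash N;\Q)$.
\end{proof}

\section{Realization of representations}\label{sec:real}

We first give the examples of Theorem \ref{thm:dim}(2), and then modify them to
obtain an arbitrary module.

\begin{proof}[Proof of Theorem \ref{thm:dim}(2)]
Set $m:=n-1\ge3$ and $\Lambda_0:=\Z^m\rtimes\{\pm1\}$. This group is generated
by the involutions $(v,-1)$, $v\in\Z^m$. Define $u\in SL(m,\Z)$ by
\[
    u(e_2)=e_2+e_1,\qquad u(e_i)=e_i\quad(i\ne2).
\]
Since $u$ commutes with $-1$, it acts on $\Lambda_0$. Set
$\Lambda:=\Lambda_0\rtimes_u\Z$. The subgroup $\Delta=\Z^m\rtimes_u\Z$ has index
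two and is torsion-free and nilpotent, and $\dim N=n$. For every involution
$\lambda\in\Lambda_0$, the map $\Ad\lambda$ has the eigenvalue $-1$ with
multiplicity $m$.

By Lemma \ref{lem:curv} and Proposition \ref{prop:ext}, the space
$X=\Lambda\backslash N$ is closed, $n$-dimensional and almost nonnegatively
curved, and $\pi_1(X)=\Z$. It is the mapping torus of the map induced by $u$ on
$T^m/\{\pm1\}$. Since $-1$ acts trivially on $\ext^2\Q^m$, we have
\[
    \pi_2(X)\otimes\Q\cong H_2(\Lambda_0;\Q)=\ext^2\Q^m .
\]
The element $k\in\pi_1(X)$ acts by $\ext^2u^k$, and
\[
    (\ext^2u^k)(e_2\wedge e_3)=e_2\wedge e_3+k\,e_1\wedge e_3 .
\]
Thus the action is faithful.
\end{proof}

Applying the same construction to $V\oplus\Q$ would give the module
$\ext^2V\oplus V$. To remove the first summand, we replace the torus by a
two-step nilmanifold.

\begin{proof}[Proof of Theorem \ref{thm:real}]
If $V=0$, we apply Proposition \ref{prop:ext} with $\Lambda_0=\{1\}$.
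From now on we assume $V\ne0$.

\head{Step 1. An invariant lattice.}
Choose a nilpotent normal subgroup $\Gamma_1\subset\Gamma$ of finite index that
acts unipotently on $V$. By Kolchin's theorem, $\Gamma_1$ acts by unitriangular
matrices in some basis. As $\Gamma_1$ is finitely generated, we can rescale the
basis vectors so that all these matrices are integral. Thus $\Gamma_1$ preserves
a lattice in $V$. The sum of its finitely many $\Gamma$-translates is a
$\Gamma$-invariant lattice $L\subset V$.

\head{Step 2. The extension.}
Let $D$ be the set $L\times\ext^2L\times\Z$ with the product
\[
    (x,a,r)(y,b,s)=(x+y,\ a+b+x\wedge y,\ r+s).
\]
This is a torsion-free nilpotent group. The group $\Gamma$ acts on $D$ by
automorphisms, trivially on the last coordinate. The formula
\[
    \sigma(x,a,r)=(-x,a,-r)
\]
defines an involution of $D$ commuting with $\Gamma$. Let $\Lambda_0$ be the
normal closure of $\sigma$ in $D\rtimes\langle\sigma\rangle$. It is
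$\Gamma$-invariant and is generated by involutions. Set
$D_0:=\Lambda_0\cap D$, so that $\Lambda_0=D_0\rtimes\langle\sigma\rangle$.

For $g=(x,0,r)$ we have $g\sigma g^{-1}\sigma^{-1}=(2x,0,2r)$. Taking
commutators of such elements, we see that $D_0$ also contains
$(0,8\,x\wedge y,0)$ for all $x,y\in L$. Hence $D_0$ has finite index in $D$.

Set $\Lambda:=\Lambda_0\rtimes\Gamma$. The group $\Gamma_1$ is nilpotent and acts
unipotently on the factors $\ext^2L$ and $L\oplus\Z$ of a central series of $D$.
Hence $D\rtimes\Gamma_1$ is nilpotent. Its subgroup $D_0\rtimes\Gamma_1$ has
finite index in $\Lambda$. Therefore $\Lambda$ is finitely generated and
virtually nilpotent.

\head{Step 3. The homology.}
The rational Lie algebra of $D_0$ is that of $D$, namely
\[
    \fd=W\oplus\mathfrak z,\qquad W:=V\oplus\Q e,\qquad \mathfrak z:=\ext^2V .
\]
Here $[x,y]=2\,x\wedge y$ for $x,y\in V$, while $e$ and $\mathfrak z$ are
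central. The involution $\sigma$ is $-1$ on $W$ and $+1$ on $\mathfrak z$.
By \eqref{eq:transfer}, $H_2(\Lambda_0;\Q)$ is the middle homology of the
$\sigma$-invariant part of the Chevalley--Eilenberg complex:
\[
  \bigl(\ext^2W\otimes\mathfrak z\bigr)\oplus\ext^3\mathfrak z
  \ \overset{\partial_3}{\longrightarrow}\
  \ext^2V\oplus(V\wedge e)\oplus\ext^2\mathfrak z
  \ \overset{\partial_2}{\longrightarrow}\ \mathfrak z .
\]
The map $\partial_2$ is injective on $\ext^2V$ and vanishes on the other two
summands. For $w,w'\in W$ and $z\in\mathfrak z$ we have
$\partial_3(w\wedge w'\wedge z)=\pm[w,w']\wedge z$, and $\partial_3$ vanishes on
$\ext^3\mathfrak z$. Since $[W,W]=\mathfrak z$, the image of $\partial_3$ is
$\ext^2\mathfrak z$. Consequently
\[
     H_2(\Lambda_0;\Q)\cong V\wedge e\cong V\qquad\text{as $\Gamma$-modules}.
\]

Every nontrivial element $\lambda\in\Lambda_0$ of finite order lies in
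$D_0\sigma$. It acts as $-1$ on $\fd/\mathfrak z\cong W$, and $\dim W\ge2$.
Hence $\rank(\Ad\lambda-1)\ge2$. Lemma \ref{lem:curv} and Proposition
\ref{prop:ext} now give the required space.
\end{proof}

\section{Dimensions at most three}\label{sec:low}

In this section, we prove Theorem \ref{thm:dim}(1). The main point is that, in
dimension three, a non-manifold point forces the fundamental group to be finite.
We begin with an algebraic lemma.

\begin{lem}\label{lem:centralizer}
Let $\Lambda$ be finitely generated and virtually nilpotent, and let
$\sigma\in\Lambda$ have finite centralizer. Then the normal closure of $\sigma$
has finite index in $\Lambda$.
\end{lem}

\begin{proof}
Let $\Delta$ and $\fn_\Q$ be as in Section \ref{sec:prelim}. Suppose that
$\Ad\sigma$ fixes a nonzero vector $v\in\fn_\Q$. Then $\exp(kv)\in\Delta$ for some
integer $k\ge1$, and this element has infinite order and commutes with $\sigma$.
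This contradicts the assumption, so $1$ is not an eigenvalue of $\Ad\sigma$.

It follows that $\sigma-1$ is invertible on
$H_1(\Delta;\Q)=\fn_\Q/[\fn_\Q,\fn_\Q]$. Hence the image of $\Delta$ in the
quotient of $\Lambda$ by the normal closure of $\sigma$ has finite
abelianization. A finitely generated nilpotent group with finite abelianization
is finite, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:3mfd}
Let $M$ be a closed topological $3$-manifold whose fundamental group is infinite
and virtually nilpotent. Then $H_2(\tilde M;\Z)$ is $0$ or $\Z$, and the sum of
the $\Z_2$-Betti numbers of $\tilde M$ is at most two.
\end{lem}

\begin{proof}
The manifold $\tilde M$ is noncompact and simply connected, so its homology
vanishes in degree $1$ and in degrees $\ge3$. By Poincar\'e duality,
$H_2(\tilde M;\Z)\cong H^1_c(\tilde M;\Z)$. This group is free of rank $k-1$,
where $k$ is the number of ends of $\pi_1(M)$. An infinite virtually nilpotent
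group has one or two ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}(1)]
Set $\e_0:=\e(3)/64$, where $\e(3)$ is as in Theorem \ref{thm:margulis}.

Suppose first that $X$ has nonempty boundary. Then $X$ is a retract of its
double $DX$. The inclusion induces an injection $\pi_2(X)\to\pi_2(DX)$ that is
equivariant with respect to $\pi_1(X)\to\pi_1(DX)$. So the assertion for $DX$
implies the assertion for $X$. Thus we may assume that $X$ is closed, with
curvature $\ge-\e_0$ and diameter $\le2$. We may also assume that $\pi_1(X)$ is
infinite.

If $\dim X\le2$, then $X$ is a circle or an aspherical surface, and
$\pi_2(X)=0$. If $X$ is a topological $3$-manifold, then $\pi_2(X)$ is $0$ or
$\Z$ by Theorem \ref{thm:margulis} and Lemma \ref{lem:3mfd}. The action is almost
trivial in these cases.

It remains to exclude the case where $\dim X=3$ and $X$ is not a manifold. Write
$X=\hat X/\iota$ as in Theorem \ref{thm:ramified}. For any $x\in\hat X$, the two
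closed balls of radius $2$ around $x$ and $\iota(x)$ cover the connected space
$\hat X$. Hence ${\rm diam}\,\hat X\le8$, and $\pi_1(\hat X)$ is virtually
nilpotent by Theorem \ref{thm:margulis}.

Let $Y$ be the universal cover of $\hat X$, and let $\Lambda$ be the group of all
lifts to $Y$ of ${\rm id}$ and of $\iota$. Then $\Lambda$ contains
$\pi_1(\hat X)$ with index two, it acts properly on $Y$, and
$X=\Lambda\backslash Y$. By Theorem \ref{thm:armstrong}, $\pi_1(X)$ is a quotient
of $\Lambda$. In particular, $\pi_1(\hat X)$ is infinite.

Choose a lift $\sigma$ of $\iota$ that has a fixed point. Then $\sigma^2$ is a
deck transformation with a fixed point, so $\sigma$ is an involution. Its fixed
point set is discrete. By Smith's inequality (\cite[Chapter III]{Br}) and Lemma
\ref{lem:3mfd}, this set has at most two points. The centralizer of $\sigma$ in
$\Lambda$ preserves the set and acts properly, so it is finite. By Lemma
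\ref{lem:centralizer} and Theorem \ref{thm:armstrong}, $\pi_1(X)$ is finite,
which is a contradiction.
\end{proof}

\section{Model spaces that are manifolds}\label{sec:mfd}

In this section, we prove Theorem \ref{thm:mfd}. The examples of Section
\ref{sec:real} rely on a nilpotent endomorphism that commutes with a finite group
and moves an invariant bivector. The next lemma shows that this cannot happen
when the finite group is generated by reflections and rotations.

\begin{lem}\label{lem:linear}
Let a finite group $\Psi$ act linearly on a finite-dimensional real vector space
$U$ with $U^\Psi=0$. Suppose that $\Psi$ is generated by elements $\psi$ with
$\rank(\psi-1)\le2$. Let $A$ be a nilpotent endomorphism of $U$ commuting with
$\Psi$. Then $A$, acting as a derivation, annihilates $(\ext^2U)^\Psi$.
\end{lem}

\begin{proof}
Write $U\otimes\C=\bigoplus_jV_j\otimes M_j$, where the $V_j$ are distinct
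nontrivial irreducible representations and $M_j\ne0$. By Schur's lemma,
$A=\bigoplus_j1\otimes A_j$ with each $A_j$ nilpotent. Let $U'$ be the sum of the
terms with $\dim M_j=1$. Then $A=0$ on $U'$.

Suppose that $\dim M_j\ge2$. Choose a generator $\psi$ as in the statement that
acts nontrivially on $V_j$. The bound on the rank shows that
\begin{itemize}
\item $\dim M_j=2$;
\item $\psi-1$ has rank one on $V_j$;
\item $\psi$ acts trivially on $V_l$ for all $l\ne j$.
\end{itemize}
Since $U$ is real, the dual $V_j^*$ occurs in $U\otimes\C$, and $\psi$ acts
nontrivially on it. Hence $V_j^*\cong V_j$. The determinant of $\psi$ on $V_j$ is
not $1$, so $V_j$ has no invariant symplectic form. Therefore
\[
   (\ext^2V_j)^\Psi=0,\qquad \dim({\rm Sym}^2V_j)^\Psi=1 .
\]
Also, $V_j$ is not dual to any $V_l$ with $l\ne j$. We conclude that
\[
   \bigl(\ext^2(U\otimes\C)\bigr)^\Psi
   =(\ext^2U')^\Psi\oplus\bigoplus_{\dim M_j=2}
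     ({\rm Sym}^2V_j)^\Psi\otimes\ext^2M_j .
\]
The derivation $A$ vanishes on the first summand. On $\ext^2M_j$ it acts by the
trace of $A_j$, which is zero.
\end{proof}

For the rest of the section, $X=\Lambda\backslash(N\times Z)$ is a model space
that is a topological manifold, possibly with boundary. Let $\Lambda_0$ be the
subgroup generated by the elements having a fixed point in $N\times Z$. Then
$\pi_1(X)=\Lambda/\Lambda_0$ and $\tilde X=\Lambda_0\backslash(N\times Z)$.

\begin{lem}\label{lem:generators}
The group $\Lambda_0$ is generated by elements $\lambda$ of finite order with
$\rank(\Ad\lambda-1)\le2$.
\end{lem}

\begin{proof}
Let $(x,z)\in N\times Z$, and let $H$ be the image of its stabilizer in the
orthogonal group of $T:=T_xN\oplus T_zZ$. A neighborhood of the corresponding
point of $X$ is homeomorphic to $T/H$. So
$H=H_0\times P_1\times\dots\times P_k$ as in Theorem \ref{thm:lange}.

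The subspace $E_i\subset T$ on which $P_i$ acts nontrivially is irreducible, and
both $T_xN$ and $T_zZ$ are $H$-invariant. Hence $E_i$ lies in one of these two
summands. If $E_i\subset T_xN$, an element of order five in $P_i$ has irrational
trace on $T_xN$. This is impossible, because $\Ad\lambda$ has rational trace for
every $\lambda\in\Lambda$. Therefore every $P_i$ acts trivially on $T_xN$.

It follows that the finite stabilizer of $(x,z)$ is generated by elements whose
fixed subspaces in $T_xN$ have codimension at most two. These stabilizers
generate $\Lambda_0$.
\end{proof}

\begin{prop}\label{prop:trivial}
The subgroup $\Delta=\Lambda\cap N$ acts trivially on $H_2(\Lambda_0;\R)$.
\end{prop}

\begin{proof}
Let $I\subset N$ be the Malcev completion of $\Lambda_0\cap N$, with Lie algebra
$\fii$. The group $G_0:=I\Lambda_0$ is a closed subgroup of $G$ with identity
component $I$ and finitely many components, and it is normalized by $\Lambda$. By
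Theorem \ref{thm:maxcpt}, we have $G_0=I\rtimes\Psi$ for a finite group $\Psi$.

Each generator in Lemma \ref{lem:generators} is conjugate, by an element of $I$,
to an element of $\Psi$ with the same image in $G_0/I\cong\Psi$. Hence $\Psi$ is
generated by elements $\psi$ such that $\Ad\psi-1$ has rank at most two on
$\fii$. Inner automorphisms act trivially on $H_*(\fii)$. So \eqref{eq:transfer}
gives
\begin{equation}\label{eq:Psi}
     H_*(\Lambda_0;\R)\cong H_*(\fii)^\Psi .
\end{equation}

Fix $\delta\in\Delta$. By Theorem \ref{thm:maxcpt}, we have
$\delta\Psi\delta^{-1}=h\Psi h^{-1}$ for some $h\in I$. The element
$c:=h^{-1}\delta\in N$ normalizes both $I$ and $\Psi$. For $\psi\in\Psi$, the
commutator of $c$ and $\psi$ lies in $N\cap\Psi=\{1\}$. Thus $\Ad c|_{\fii}$ is a
unipotent automorphism commuting with $\Psi$, and its logarithm $A$ is a
nilpotent derivation of $\fii$ commuting with $\Psi$. Under \eqref{eq:Psi}, the
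element $\delta$ acts as $\exp A$. It therefore suffices to prove the following.

\begin{slem}
$A$ annihilates $(\ext^2\fii)^\Psi$.
\end{slem}

\begin{proof}
Write $\fii=\fa\oplus U$, where $\fa:=\fii^\Psi$ and $U$ is the sum of the
nontrivial isotypic components. Both summands are $A$-invariant, $\fa$ is a
subalgebra, and
\[
    (\ext^2\fii)^\Psi=\ext^2\fa\oplus(\ext^2U)^\Psi .
\]
By Lemma \ref{lem:linear}, $A$ annihilates the second summand. So we only have to
show that $A=0$ on $\fa$.

Since $\Lambda_0$ is generated by elements of finite order, $H_1(\Lambda_0;\R)=0$.
By \eqref{eq:Psi}, this means that $\fa\subset[\fii,\fii]$. Averaging over $\Psi$,
we see that the bracket maps $(\ext^2\fii)^\Psi$ onto $\fa$. Hence
\[
     \fa=\mathfrak b+[\fa,\fa],
\]
where $\mathfrak b$ is the image of $(\ext^2U)^\Psi$ under the bracket. As $\fa$
is nilpotent, $\mathfrak b$ generates $\fa$. The derivation $A$ vanishes on
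$\mathfrak b$, and hence on $\fa$.
\end{proof}

Proposition \ref{prop:trivial} is now proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
Since $\Lambda_0$ acts properly, the real cohomology of $\tilde X$ is that of the
Borel construction of $N\times Z$. The latter fibers over $B\Lambda_0$ with a
simply connected fiber homotopy equivalent to $Z$. The Serre spectral sequence
gives a $\Lambda$-equivariant exact sequence
\[
   0\longrightarrow H^2(\Lambda_0;\R)\longrightarrow H^2(\tilde X;\R)
    \longrightarrow H^2(Z;\R)^{\Lambda_0}.
\]
The harmonic representative of a class in $H^2(Z;\R)^{\Lambda_0}$ is
$\Lambda_0$-invariant. Its pull-back to $N\times Z$ is a closed invariant form,
and so defines a class in $H^2(\tilde X;\R)$. This is a $\Lambda$-equivariant
section of the last arrow. Thus
\[
    H^2(\tilde X;\R)\cong H^2(\Lambda_0;\R)\oplus H^2(Z;\R)^{\Lambda_0}
\]
as $\Lambda$-modules. The action on the first summand is almost trivial by
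Proposition \ref{prop:trivial}. The action on the second is almost trivial because
$\Isom(Z)$ has finitely many components. Hence $\pi_1(X)$ acts almost trivially on
$\pi_2(X)\otimes\R$.

It remains to take care of torsion. By Theorem \ref{thm:maxcpt}, both $N$ and
$G_0/\Psi\cong I$ are classifying spaces for proper $\Lambda_0$-actions. So they
are $\Lambda_0$-equivariantly homotopy equivalent, and $\tilde X$ is homotopy
equivalent to the compact orbifold $\Lambda_0\backslash(I\times Z)$. It follows
that $\pi_2(X)$ is finitely generated. The automorphisms of a finitely generated
abelian group that are trivial modulo torsion form a finite group. Therefore the
action of $\pi_1(X)$ on $\pi_2(X)$ is almost trivial.
\end{proof}

\end{document}
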